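\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqD}{\overset{d}{=}}
\DeclareMathOperator{\sgn}{sgn}

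\title{A short proof of the joint scaling limit of a bipolar-oriented triangulation and its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne, Holden, and Sun (2016) proved that the two lattice walks encoding the uniform infinite bipolar-oriented triangulation and its dual converge jointly to the boundary length processes of two perpendicular space-filling SLE$_{12}$ curves on one $\sqrt{4/3}$-quantum cone. We give a short proof of their theorem. We follow only the order in which the second curve visits the points of the first. This order is governed by a stochastic differential equation, which we derive by optional stopping from the fact that flow lines of equal angle do not cross. The central limit theorem shows that the order determines both boundary length processes, and a reflection then identifies the limit of the dual walk. The proof needs no excursion decomposition, conditioned random walks, convergence of local times, or pathwise uniqueness theorem.
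\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A bipolar orientation of a planar map is an acyclic orientation with one source and one sink. Kenyon, Miller, Sheffield, and Wilson~\cite{KMSW} encoded a map with such an orientation by a walk $\cZ$ in $\Z^2$. The walk records the heights in two spanning trees along the Peano curve which runs between them. For natural random maps it scales to a planar Brownian motion with correlation $-1/2$. By the mating-of-trees theorem~\cite{DMS}, this Brownian motion encodes a $\sqrt{4/3}$-Liouville quantum gravity (LQG) surface together with a space-filling Schramm--Loewner evolution (SLE) of parameter $12$.

The dual map carries a bipolar orientation too, and so gives a second walk $\wt\cZ$. It was conjectured in~\cite{KMSW} that the second pair of trees corresponds to a second SLE$_{12}$ on the same surface, perpendicular to the first in the sense of imaginary geometry~\cite{IG4}. Gwynne, Holden, and Sun~\cite{GHS} proved this for the uniform infinite bipolar-oriented triangulation. The purpose of this paper is to give a simpler proof of their result, which is Theorem~\ref{thm:main} below.

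The proof in~\cite{GHS} decomposes the Brownian motion into excursions away from a dual flow line, using Markov properties of imaginary geometry at stopping times. It matches these excursions with conditioned random walks and shows that they can be reassembled in only one way. It then identifies the quantum length of the flow line with a local time and applies a limit theorem for local times. Li, Sun, and Watson~\cite{LSW} proved an analogous result for Schnyder woods.

A second approach is due to Borga and Maazoun~\cite{BM}, who treat finite uniform bipolar orientations with unrestricted face degrees. They describe the limit by the \emph{perturbed Tanaka equation}
\begin{equation}\label{eq:tanaka}
dX_t=\1_{X_t>0}\,dR_t-\1_{X_t\le 0}\,dL_t ,
\end{equation}
and use pathwise uniqueness for this equation~\cite{Prokaj,CHK} as well as convergence of local times. Their limit was identified with the SLE description by Borga~\cite{Borga}, whose argument relies on the excursion decomposition of~\cite{GHS}.

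Our proof has three steps.
\begin{enumerate}
\item The point at which a dual flow line crosses the frontier of the first SLE curve solves~\eqref{eq:tanaka}. The issue is to rule out a drift at zero, and we do this with a comparison between two flow lines and optional stopping.
\item The sign of this solution records the relative order of the two SLE curves, and the same is true on the map. Donsker's theorem and one hitting time estimate then show that the permutation relating the two discrete Peano curves converges jointly with $\cZ$.
\item The limiting permutation determines the Brownian motion, by an averaging argument. A reflection exchanges the two curves, both on the map and in the continuum. So the limit of $\wt\cZ$ can be read off from the permutation, and no length along a dual flow line ever has to be computed in the limit.
\end{enumerate}
The arguments for steps 1 and 3 are the new part of the paper. From SLE and LQG we use only the mating-of-trees theorem and basic properties of flow lines started at fixed points. No result of~\cite{GHS,BM,Borga} is used as an input.

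Several ingredients come from earlier work, although we prove what we need. The walk $\cX$ and the process $X$ below, the comparison of primal and dual heights, and the description of the area between two flow lines as a hitting time all appear in~\cite{GHS}. The permutation is the Baxter permutation of~\cite{BBF}. Its description by signs of coalescing walks is from~\cite{BM}, where symmetry under duality also plays a role. Borga and Gwynne~\cite{BG} proved, in finite volume and in much greater generality, that the limiting permutation determines the surface and the curves. They study multiple points of SLE and use the Tutte embedding. Our averaging argument is instead in the spirit of Tsirelson's treatment of the linear part of a noise~\cite{Tsirelson}. That uniqueness in law and existence of a strong solution can replace pathwise uniqueness is an idea of Engelbert and Cherny~\cite{Engelbert,Cherny}.

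\subsection{Basic notation}

For a sequence $(a_n)$ we write $\Delta a_n=a_{n+1}-a_n$. A star denotes the exchange of the two coordinates of a path in $\R^2$ or of a measure on $\R^2$. Paths carry the topology of uniform convergence on compact sets, and locally finite measures carry the vague topology. All $\sigma$-algebras are completed. The letter $C$ without a subscript denotes a universal constant, which may change from line to line.

\subsection{Background on bipolar-oriented maps}\label{sec:maps}

\subsubsection{The Peano curve and the walk}

We draw bipolar-oriented maps with all edges pointing upward, from tail to head. Every inner face then has a left side and a right side, which are directed paths from its bottom vertex to its top vertex. In the compass convention of~\cite{GHS}, up is northwest. The \emph{west-going tree} is formed by following leftmost outgoing edges upward, and the \emph{east-going tree} by following rightmost incoming edges downward.

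The Peano curve $\lambda'$ of~\cite[Section 2.1]{KMSW} lists the edges according to the following rule.
\begin{itemize}
\item \emph{Vertex step.} The rightmost incoming edge at a vertex is followed by the leftmost outgoing edge at that vertex.
\item \emph{Face step.} Any other edge is the top left edge of a face, and is followed by the bottom right edge of that face.
\end{itemize}
Put $e_n=\lambda'(n)$. Let $\cL_n$ be the height of the head of $e_n$ in the west-going tree, let $\cR_n$ be the height of its tail in the east-going tree, and let $\cZ=(\cL,\cR)$. A vertex step has $\Delta\cZ_n=(-1,1)$. A face step has $\Delta\cZ_n=(1,0)$ if the triangle has two right edges, and $\Delta\cZ_n=(0,-1)$ if it has two left edges. The curve follows the contours of both trees. In particular, for $j\le n$,
\begin{equation}\label{eq:contour}
e_j\text{ and }e_n\text{ have the same head}\iff \cL_j=\cL_n=\min_{[j,n]}\cL ,
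\end{equation}
and likewise for tails and $\cR$. Hence the vertex step at $v$ goes from the last visited incoming edge of $v$ to its first visited outgoing edge. So $\lambda'$ visits the edges of any directed path in upward order.

\subsubsection{The dual map}

Orient each dual edge from the right face to the left face, and identify it with the primal edge it crosses. This is a bipolar orientation of the dual map. Let $\wt\lambda'$ and $\wt\cZ=(\wt\cL,\wt\cR)$ be its Peano curve and its walk. Turning the picture clockwise by a right angle makes the dual edges point upward, and gives the following description in primal terms.

The top right edge of a face is followed in $\wt\lambda'$ by the bottom left edge of that face. Any other edge is the leftmost incoming edge at a vertex, and is followed by the rightmost outgoing edge at that vertex. Thus \emph{the rule for $\wt\lambda'$ is the mirror image of the rule for $\lambda'$}. The coordinate $\wt\cR_n$ is the height of the face to the right of $\wt\lambda'(n)$ in the tree where the parent of a face lies across its top right edge. The coordinate $\wt\cL_n$ is the height of the face to the left of $\wt\lambda'(n)$ in the tree where the parent lies across the bottom left edge.

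We also use the primal heights $\dot\cZ=(\dot\cL,\dot\cR)$ along $\wt\lambda'$. Here $\dot\cL_n$ is the height of the tail of $\wt\lambda'(n)$ in the tree of leftmost incoming edges, and $\dot\cR_n$ is the height of its head in the tree of rightmost outgoing edges.

\subsubsection{The infinite triangulation}

Take a uniform bipolar-oriented triangulation with $n$ edges, of which two form the left boundary and one the right boundary, and root it at a uniform edge. Its local limit as $n\to\infty$ is the \emph{uniform infinite bipolar-oriented triangulation} $(G,\cO,\mathbf e)$; see~\cite[Section 3.3]{GHSdist} and~\cite[Section 3.2]{BGdirected}. It has no source or sink. Its Peano curve is a bijection from $\Z$ to the edge set, and the steps of $\cZ$ are independent and uniform on $\{(-1,1),(1,0),(0,-1)\}$. The walk determines the map, and shifting the walk by $n$ moves the root to $e_n$. In particular this re-rooting preserves the law. We index both Peano curves so that they are at $\mathbf e$ at time $0$, and normalize all heights to vanish at time $0$.

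The law of the map has two further symmetries. Adding an edge from the source to the sink on the left turns the finite map into a uniform triangulation with $n+1$ edges and one boundary edge on each side. The local limit is unchanged, since the source is far from the root with high probability. The new model, and hence the limit, is invariant under the following operations.
\begin{itemize}
\item The \emph{mirror} exchanges left and right. It exchanges $\lambda'$ with $\wt\lambda'$, and $\cZ$ with $\dot\cZ^*$.
\item The \emph{half-turn} rotates the picture by $\pi$ and reverses all edges. It reverses time for both Peano curves, and exchanges the two coordinates of each of $\cZ$, $\wt\cZ$, $\dot\cZ$.
\end{itemize}
In particular $\wt\lambda'$ is also a bijection, and it also visits directed paths in upward order. Define a permutation $\sigma$ of $\Z$ by $e_n=\wt\lambda'(\sigma(n))$. The mirror shows that $\sigma\eqD\sigma^{-1}$.

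\subsection{Background on SLE and LQG}\label{sec:lqg}

Let $\kappa=\gamma^2=4/3$ and $\chi=2/\sqrt\kappa-\sqrt\kappa/2$. Let $(\C,h,0,\infty)$ be a $\gamma$-quantum cone, and let $\wh h$ be an independent whole-plane Gaussian free field (GFF) modulo $2\pi\chi$. The flow lines of $\wh h$ with angles $0,\pi/2,\pi,-\pi/2$ are called north-, west-, south-, and east-going.

Let $\eta'$ be the space-filling SLE$_{12}$ whose left and right boundaries are the west- and east-going flow lines. Let $\wt\eta'$ be the one whose left and right boundaries are the south- and north-going flow lines. Both are continuous curves from $\infty$ to $\infty$. We parametrize them by quantum area, with $\eta'(0)=\wt\eta'(0)=0$. Let $Z=(L,R)$ and $\wt Z=(\wt L,\wt R)$ record the changes in the quantum lengths of their left and right boundaries relative to time $0$. We write $\eta^N_t,\eta^W_t,\eta^S_t,\eta^E_t$ for the flow lines started at $\eta'(t)$.

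We use the following standard facts; see~\cite{survey} for an exposition.

\begin{description}
\item[(Q1) Mating of trees] \cite[Theorems 1.9 and 1.11]{DMS}, \cite{GHMS}. The process $Z$ is a two-sided Brownian motion with correlation $-1/2$, and each coordinate has variance $\alpha|t|$ for a constant $\alpha>0$. It determines $(h,\eta')$ as a curve-decorated quantum surface. The law of this decorated surface is invariant under shifting time and recentering, and under multiplying areas by $c$ and lengths by $\sqrt c$. The surfaces $\eta'((-\infty,0])$ and $\eta'([0,\infty))$ are independent quantum wedges. For fixed $t<u$, the lengths of $\eta^E_t$ and $\eta^E_u$ before they merge are $R_t-\min_{[t,u]}R$ and $R_u-\min_{[t,u]}R$. The same holds for west-going lines and $L$.

\item[(Q2) The curve determines the field] \cite[Theorems 1.2, 1.10, and 1.16]{IG4}. The curve $\eta'$ determines $\wh h$, and hence $\wt\eta'$, in a way which commutes with complex affine maps.\footnote{By~\cite[Proposition B.5]{Zimmer}, the map $\eta'\mapsto\wt\eta'$ has a version which commutes with all of them simultaneously. So random changes of embedding cause no difficulty.} So $Z$ determines the decorated surface $(h,\eta',\wt\eta')$, whose law has the invariance properties in (Q1).

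\item[(Q3) Flow lines] \cite[Theorems 1.7, 1.9, 1.11, and Section 1.2.3]{IG4}. For fixed $z\ne w$ the following hold almost surely. The four flow lines from $z$ are simple curves to $\infty$ which avoid $w$ and meet each other only at $z$. Each of $\eta'$ and $\wt\eta'$ visits $z$ once. The west- and east-going lines from $z$ form the common boundary of the past and the future of $\eta'$ at this visit, and the north-going line lies in the future. Similarly, the south- and north-going lines separate the past of $\wt\eta'$ from its future, which is their west side. Lines from $z$ and $w$ in the same direction meet, and agree from then on. Lines in opposite directions do not meet. A north-going line can meet a west- or east-going line only by crossing it from its south side to its north side. (Bouncing requires an angle gap less than $\pi\kappa/(4-\kappa)=\pi/2$.)

\item[(Q4) Markov property at the origin] \cite[Theorem 1.11]{IG4}, \cite[Section 1.4.1]{DMS}. Given $\eta_0^W$ and $\eta_0^E$, the restrictions of $\wh h$ to the two sides of their union are independent GFFs with flow line boundary data. The two halves of $\eta'$ are the space-filling curves of these two fields, and $\eta^N_0$ is a flow line of the field on the future side. Thus, after each side is mapped conformally to the half-plane with $0$ and $\infty$ fixed, the unparametrized curves on the two sides are independent and have fixed, dilation invariant laws.
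\end{description}

Since $h$ is independent of $\wh h$, Fubini's theorem gives (Q3) for $(z,w)=(\eta'(s),\eta'(t))$ and almost every $(s,t)$. By stationarity and scaling it holds for every fixed $s\neq t$.

The law of $(h,\wh h)$ is unchanged if we add a constant to $\wh h$, or if we reflect both fields and negate $\wh h$. So each symmetry of the square formed by the four compass directions preserves the law of the whole picture.

Let $\psi(t)$ be the first time at which $\wt\eta'$ visits $\eta'(t)$, and let $\fp$ be the image of Lebesgue measure under $t\mapsto(t,\psi(t))$. Equivalently, $\fp$ is the image of the quantum area measure under the map sending a point to its two visiting times. So $\psi$ preserves Lebesgue measure, and $\psi(0)=0$. The reflection which exchanges north with west and south with east gives
\begin{equation}\label{eq:cont-mirror}
(\fp,\wt Z)\eqD(\fp^*,Z^*).
\end{equation}

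\subsection{Statement of main result}

Extend the walks to $\R$ by linear interpolation, and set
\begin{equation}\label{eq:scaling}
Z^m_t=(3\alpha/2)^{1/2}m^{-1/2}\cZ_{mt}.
\end{equation}
Define $\wt Z^m$ and $\dot Z^m$ from $\wt\cZ$ and $\dot\cZ$ by the same formula. Also let $\fp^m=m^{-1}\sum_{n\in\Z}\delta_{(n/m,\,\sigma(n)/m)}$.

\begin{theorem}\label{thm:main}
As $m\to\infty$, we have $(Z^m,\wt Z^m)\to(Z,3\wt Z)$ in law, for the topology of uniform convergence on compact sets. Jointly with this, $\dot Z^m\to\wt Z$ and $\fp^m\to\fp$.
\end{theorem}

The first assertion is the main theorem of~\cite{GHS}. That paper also describes flow lines for other angles and other values of $\kappa$, which we do not discuss. From now on we divide all lengths by $\sqrt\alpha$, so that $\alpha=1$.

\subsection{Outline}

Section~\ref{sec:discrete} expresses $\sigma$ in terms of $\cZ$ and explains the factor $3$. Section~\ref{sec:continuum} derives~\eqref{eq:tanaka} and shows that $\fp$ determines $Z$. Section~\ref{sec:order} proves that the relative order of two edges converges. Section~\ref{sec:final} deduces the convergence of $\fp^m$ and then Theorem~\ref{thm:main}.

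\section{Properties of the dual map}\label{sec:discrete}

\subsection{The order of the dual Peano curve}

For $i\in\Z$ define $(\cX^i_n)_{n\ge i}$ by $\cX^i_i=0$ and
\begin{equation}\label{eq:discrete-tanaka}
\Delta\cX^i_n=\1_{\cX^i_n>0}\,\Delta\cR_n-\1_{\cX^i_n\le0}\,\Delta\cL_n .
\end{equation}
Its steps are independent and uniform on $\{-1,0,1\}$.

\begin{lem}\label{lem:order}
For $i<j$, we have $\sigma(i)<\sigma(j)$ if and only if $\cX^i_j>0$.
\end{lem}

\begin{proof}
Let $\cC_n$ be the bi-infinite directed path made of $e_n$, the east-going branch below it, and the west-going branch above it. Label its edges by integers increasing downward, with $e_n$ labelled $0$. A vertex step leaves this path unchanged. A face step replaces the left side of the face by its right side.

Put $f_i=e_i$. Let $f_{n+1}=f_n$, unless $f_n$ is on the left side of the face crossed at step $n$; in that case let $f_{n+1}$ be the top right edge of this face. If $f_n$ has label $x$ in $\cC_n$, the label of $f_{n+1}$ in $\cC_{n+1}$ is as follows.
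\[
\begin{array}{c|c|c|c}
\Delta\cZ_n & \text{change in the path} & x>0 & x\le 0\\ \hline
(-1,1) & \text{none} & x+1 & x+1\\
(0,-1) & \text{edges $0,1$ replaced by edge $0$} & x-1 & x\\
(1,0) & \text{edge $0$ replaced by edges $-1,0$} & x & x-1
\end{array}
\]
So the label of $f_n$ is $\cX^i_n$.

Two properties of $f_n$ follow by induction. First, there is a directed path, possibly trivial, from the head of $e_i$ to the head of $f_n$. Second, $\wt\lambda'$ visits $f_n$ no later than $e_i$, because it visits the top right edge of a face before the left edges of that face.

If $\cX^i_j>0$, then $e_j$ lies above $f_j$ on $\cC_j$. So some directed path passes through $e_i$ and then $e_j$, and $\sigma(i)<\sigma(j)$. If $\cX^i_j\le0$, then $e_j$ equals $f_j$ or lies below it. So $\wt\lambda'$ visits $e_j$ no later than $f_j$, and $\sigma(j)<\sigma(i)$.
\end{proof}

\subsection{Comparison of primal and dual heights}

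The next statement is a two-sided form of the classical comparison between the height process of a Galton--Watson forest and its \L ukasiewicz path~\cite{MM,LeGall}.

\begin{prop}\label{prop:three}
As $m\to\infty$, we have $\wt Z^m-3\dot Z^m\to0$ in probability.
\end{prop}

\begin{proof}
By the half-turn it is enough to compare $\wt\cR$ with $3\dot\cR$. The mirror turns $(\wt\cR,\dot\cR)$ into $(\cH,\cL)$, where $\cH_n$ is the height of the face to the left of $e_n$ in the tree in which the parent of a face lies across its top left edge. We must show that $\max_{|n|\le m}|\cH_n-3\cL_n|=o(\sqrt m)$ in probability.

A face step increases $\cH$ by $1$. A vertex step at a vertex of in-degree $d$ decreases $\cH$ by $d-1$. Indeed, the faces to the left of the $d$ incoming edges form a chain in the tree, and the leftmost of them is also to the left of $e_{n+1}$. For $y\in\Z$ let
\[
A_n(y)=\#\Big\{j<n:\ y\le \cL_j=\min_{[j,n]}\cL\Big\}.
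\]
As long as $\cL\ge y$, this count increases by $1$ at a face step. By~\eqref{eq:contour} it decreases by $d-1$ at a vertex step. Therefore $\cH_n=A_n(y)-A_0(y)$ for $|n|\le m$, provided $\cL\ge y$ on $[-m,m]$.

Read $\cL$ backward from time $n$. For $k\ge0$, the number $A_n(\cL_n-k)+1$ counts the visits to each of the levels $\cL_n,\dots,\cL_n-k$ made before the next lower level is reached. Each visit is the last one with probability $1/3$. So this number is a sum of $k+1$ independent geometric variables of mean $3$.

Take $y=-\lceil m^{0.6}\rceil$. With probability tending to $1$, we have $|\cL|\le|y|$ on $[-m,m]$. By Chernoff's bound and a union bound, with probability tending to $1$ we also have $|A_n(\cL_n-k)-3k|\le m^{0.4}$ for all $|n|\le m$ and $0\le k\le2|y|$. Taking $k=\cL_n-y$ gives $|\cH_n-3\cL_n|\le 2m^{0.4}$.
\end{proof}

\section{The continuum order}\label{sec:continuum}

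Let $C_t=\eta^W_t\cup\eta^E_t$. The two components of its complement are
\[
D_t^-=\C\setminus\eta'([t,\infty))\qquad\text{and}\qquad D_t^+=\C\setminus\eta'((-\infty,t]).
\]
We give each point of $C_t$ a \emph{coordinate}: its quantum length distance from $\eta'(t)$ along $C_t$, with a plus sign on $\eta^E_t$ and a minus sign on $\eta^W_t$.

Fix $s<t$. The curve $\eta^N_s$ starts in $D^-_t$, and it ends in $D^+_t$ because it merges with $\eta^N_t$. By (Q3) it meets $C_t$ in exactly one point, which is not $\eta'(t)$. Let $X^s_t\neq0$ be the coordinate of this point, and put $X^s_s=0$. Let $\cF_{s,t}$ be the $\sigma$-algebra generated by the increments of $Z$ in $[s,t]$. We abbreviate $X=X^0$ and $\cF_t=\cF_{0,t}$.

This section proves the following two results.

\begin{prop}\label{prop:sde}
For each $s$, the process $(X^s_t)_{t\ge s}$ has a continuous modification. It is adapted to $(\cF_{s,t})_{t\ge s}$ and solves~\eqref{eq:tanaka}. For fixed $s<t$, almost surely
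\begin{equation}\label{eq:sign}
\psi(s)<\psi(t)\iff X^s_t>0 .
\end{equation}
\end{prop}

\begin{prop}\label{prop:determine}
The measure $\fp$ almost surely determines $Z$.
\end{prop}

\subsection{Flow line lemmas}

All statements in this subsection hold almost surely for fixed times, and hence for all rational times at once.

\begin{lem}\label{lem:monotone}
The equivalence~\eqref{eq:sign} holds. Moreover, for $s<t<u$,
\begin{equation}\label{eq:monotone}
X^s_t>0\ \Rightarrow\ X^s_u\ge X^t_u,\qquad\qquad X^s_t<0\ \Rightarrow\ X^s_u\le X^t_u .
\end{equation}
\end{lem}

\begin{proof}
For $s<t$, the curve $C_t$ meets $\eta^N_s\cup\eta^S_s$ only once, and its two ends run along $\eta^W_s$ and $\eta^E_s$. So the points of $C_t$ with coordinate less than $X^s_t$ are on the west side of $\eta^N_s\cup\eta^S_s$, and those with larger coordinate are on the east side. The point $\eta'(t)$ has coordinate $0$, which gives~\eqref{eq:sign}.

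If $X^s_t>0$, then $\eta^N_s$ enters $D^+_t$ to the east of $\eta^N_t$, and stays to the east until the two lines merge. It has not met $C_u$ before reaching $C_t$. Applying the previous paragraph to the times $t<u$ gives $X^s_u\ge X^t_u$. The other case is symmetric.
\end{proof}

\begin{lem}\label{lem:local}
For $s<t$, the event $\{\psi(s)<\psi(t)\}$ belongs to $\cF_{s,t}$.
\end{lem}

\begin{proof}
The two wedges in (Q1) are independent. By (Q4), the curves drawn on them are independent of each other and of the wedges. So the future wedge, decorated by $\eta'|_{[0,\infty)}$ and $\eta^N_0$, is independent of $Z|_{(-\infty,0]}$. This decorated wedge determines $Z|_{[0,\infty)}$ and, for $t>0$, the event $\{\psi(0)<\psi(t)\}$. The event is also a function of $Z$, by (Q2). Hence it is a function of $Z|_{[0,\infty)}$.

By stationarity, $\{\psi(s)<\psi(t)\}$ is determined by the increments of $Z$ after time $s$. Rotating the compass by $\pi$ reverses both curves, so it is also determined by the increments before time $t$. Since increments in disjoint intervals are independent, the event belongs to $\cF_{s,t}$.
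\end{proof}

\begin{lem}\label{lem:cases}
Let $0\le t<u$. Put $a=R_t-\min_{[t,u]}R$ and $b=L_t-\min_{[t,u]}L$, and let $\omega$ be the larger of the oscillations of $L$ and $R$ on $[t,u]$.
\begin{enumerate}
\item[(i)] If $X_t\ge a$, then $X_u-X_t=R_u-R_t$.
\item[(ii)] If $X_t\le-b$, then $X_u-X_t=-(L_u-L_t)$.
\item[(iii)] If $-b<X_t<a$, then $|X_t|,|X_u|\le\omega$, and $X$ takes both signs at rational times in $(t,u)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (Q1) and (Q3), $C_t\cap C_u$ consists of the points of $C_t$ with coordinate at least $a$ or at most $-b$. In passing from $C_t$ to $C_u$, their coordinates change by $R_u-R_t$ and $-(L_u-L_t)$ respectively. This proves (i) and (ii).

In case (iii), $\eta^N_0$ meets $C_t$ at a point of $D^-_u$. It therefore enters the open set $U=D^+_t\cap D^-_u$, and leaves it at a point of $C_u\setminus C_t$. All such points have coordinates in $[-\omega,\omega]$. Since $\eta^N_0$ passes through $U$, both sides of $\eta^N_0\cup\eta^S_0$ meet $U$ in a nonempty open set. Each of these two sets contains a point $\eta'(v)$ with $v$ rational, and necessarily $v\in(t,u)$. Now use~\eqref{eq:sign}.
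\end{proof}

\subsection{Proof of Proposition~\ref{prop:sde}}

We have proved~\eqref{eq:sign}. For the other assertions we may take $s=0$, by stationarity.

\medskip\noindent\emph{Step 1: continuity and adaptedness.}
Lemma~\ref{lem:cases} gives $|X_u-X_t|\le2\omega$ in all cases. So $X$ extends continuously from the rationals, the extension is a modification, and $X_t$ is square integrable. If $X$ does not change sign between two positive rational times, then case (iii) does not occur for them. By continuity,
\begin{equation}\label{eq:excursion}
\begin{aligned}
&X-R\text{ is constant on each interval where }X\ge0,\\
&X+L\text{ is constant on each interval where }X\le0 .
\end{aligned}
\end{equation}
For $t>0$, let $g$ be the supremum of $0$ and the rational times $v\in(0,t)$ with $X_vX_t<0$. Then $X_g=0$. So $X_t=R_t-R_g$ if $X_t>0$, and $X_t=-(L_t-L_g)$ if $X_t<0$. Both $g$ and the sign of $X_t$ are $\cF_t$-measurable, by~\eqref{eq:sign} and Lemma~\ref{lem:local}. Hence $X$ is adapted.

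\medskip\noindent\emph{Step 2: $X$ takes both signs near each of its zeros in $(0,\infty)$.}
Let $0<t<u$ be rational. The variables $a$ and $b$ of Lemma~\ref{lem:cases} have no atoms and are independent of $\cF_t$. So almost surely $X_t\notin\{a,-b\}$. If $X_t>a$, then case (i) applies to $[t,v]$ for each rational $v\in(t,u]$, and $X\ge X_t-a>0$ on $[t,u]$. Similarly, if $X_t<-b$ then $X<0$ on $[t,u]$. So case (iii) holds whenever $X$ has a zero in $[t,u]$.

\medskip\noindent\emph{Step 3: $X$ is a martingale.}
Fix a rational $u>0$. The filtration $(\cF_t)$ is Brownian, so $M_t=\E[X_u\mid\cF_t]$ has a continuous version on $[0,u]$. Let $t\in(0,u)$ be rational. By Step 1, $X^t_u$ is integrable and independent of $\cF_t$. Its law is symmetric, by the reflection which exchanges west and east. Therefore
\[
M_t=\E[X_u-X^t_u\mid\cF_t].
\]
By~\eqref{eq:monotone}, $M_t\ge0$ if $X_t>0$, and $M_t\le0$ if $X_t<0$. By Step 2 and continuity, \emph{$M$ vanishes at every zero of $X$ in $(0,u)$}.

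Let $\tau$ be the minimum of $u$ and the first zero of $X$ after $t$. Then $M_\tau=X_\tau$. By~\eqref{eq:excursion}, $X_\tau-X_t$ equals $R_\tau-R_t$ or $-(L_\tau-L_t)$, according to the sign of $X_t$. Optional stopping gives
\[
M_t=\E[X_\tau\mid\cF_t]=X_t .
\]
So $X=M$ on $[0,u]$.

\medskip\noindent\emph{Step 4: the equation.}
By~\eqref{eq:excursion}, the bracket of the martingale $X-R$ does not grow on $\{X>0\}$, so $\1_{X>0}\,dX=\1_{X>0}\,dR$. Similarly $\1_{X<0}\,dX=-\1_{X<0}\,dL$. We have $\1_{X=0}\,dX=0$, as for any continuous martingale. Finally $\1_{X=0}\,dL=0$, because $X_t\ne0$ almost surely for each $t>0$. Adding these identities gives~\eqref{eq:tanaka}. \qed

\subsection{Proof of Proposition~\ref{prop:determine}}

Fix $t$. Almost surely $\wt\eta'$ visits $\eta'(t)$ only once. Both curves are continuous and tend to $\infty$, so $\psi$ is continuous at $t$. Hence $\psi(t)$ is determined by $\fp$. By~\eqref{eq:sign}, so are the signs of $X^s_t$ for rational $s<t$. We will recover the increments of $Z$ by averaging statistics of these signs over short intervals.

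\medskip\noindent\emph{Step 1: two statistics.}
By~\eqref{eq:tanaka} and L\'evy's characterization, $X$ is a standard Brownian motion, and
\[
d\langle X,R-L\rangle=\tfrac32\,dt,\qquad d\langle X,R+L\rangle=\tfrac12\sgn(X_t)\,dt .
\]
Let $\beta=\int\sgn(X)\,dX$. Any centered $\xi\in L^2$ which is a function of $X|_{[0,1]}$ is a stochastic integral against $X$. Therefore
\begin{equation}\label{eq:cov}
\E[\xi(R_1-L_1)]=\tfrac32\E[\xi X_1],\qquad \E[\xi(R_1+L_1)]=\tfrac12\E[\xi\beta_1].
\end{equation}
We use $\xi=\sgn X_1$ and $\xi=\ell-\E\ell$, where $\ell$ is the local time of $X$ at zero up to time $1$. Both are functions of the signs of $X$ at rational times in $[0,1]$, since these signs determine the zero set and the zero set determines $\ell$~\cite[Proposition XII.2.9]{RY}.

For $\xi=\sgn X_1$, the first covariance in~\eqref{eq:cov} is positive, and the second vanishes by the symmetry $X\mapsto-X$. For $\xi=\ell-\E\ell$, the first vanishes by the same symmetry. The second is nonzero: squaring Tanaka's formula $|X_1|=\beta_1+\ell$ gives $\E[\ell\beta_1]=-\frac12\E\ell^2$. Since $R_1-L_1$ and $R_1+L_1$ are orthogonal, in both cases we can write
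\[
\xi=w\cdot Z_1+\zeta ,
\]
where $\zeta$ is centered and uncorrelated with $Z_1$. The vector $w$ is a nonzero multiple of $(-1,1)$ in the first case, and of $(1,1)$ in the second.

\medskip\noindent\emph{Step 2: averaging.}
Take either choice of $\xi$. Let $\xi_{n,k}$ and $\zeta_{n,k}$ be the copies of $\xi$ and $\zeta$ built from $Z$ and $X^{k/n}$ on $[k/n,(k+1)/n]$, after Brownian rescaling to unit time. Each $\xi_{n,k}$ is a function of $\fp$. By adaptedness, stationarity, and scaling, the pairs
\[
\big(\sqrt n\,(Z_{(k+1)/n}-Z_{k/n}),\ \zeta_{n,k}\big),\qquad k\in\Z,
\]
are independent copies of $(Z_1,\zeta)$. Fix rationals $s<t$ and let $n\to\infty$ along the factorials. For large $n$,
\begin{equation}\label{eq:average}
\frac1{\sqrt n}\sum_{k=ns}^{nt-1}\xi_{n,k}=w\cdot(Z_t-Z_s)+V_n,
\qquad V_n=\frac1{\sqrt n}\sum_{k=ns}^{nt-1}\zeta_{n,k}.
\end{equation}
The variables $V_n$ are bounded in $L^2$. By the multivariate central limit theorem, jointly with the values of $Z$ at finitely many rational times, they converge in law to a centered Gaussian which is independent of those values. So $\E[V_nF]\to0$ for every bounded continuous function $F$ of such values. These functions are dense in the space of square integrable functions of $Z$, which contains $V_n$. Hence $V_n\to0$ weakly in $L^2$.

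The left side of~\eqref{eq:average} lies in the space of square integrable functions of $\fp$. This is a closed subspace of $L^2$, so it is weakly closed, and it contains $w\cdot(Z_t-Z_s)$. Our two vectors $w$ span $\R^2$, so $\fp$ determines $Z$. \qed

\section{Joint convergence of one walk and the dual order}\label{sec:order}

Let $X^m$ be the rescaling of $\cX=\cX^0$ as in~\eqref{eq:scaling}.

\begin{prop}\label{prop:one-line}
As processes on $[0,\infty)$, we have $(Z^m,X^m)\to(Z,X)$ in law.
\end{prop}

\begin{proof}
The idea is to express $\cZ$ in terms of $\cX$, rather than the other way around. Let $\cY=\cR-\cL-\cX$. A step of $(\cX,\cY)$ equals $(\Delta\cR_n,-\Delta\cL_n)$ if $\cX_n>0$, and equals this vector with its coordinates exchanged otherwise. The vector is uniform on $\{(1,1),(0,-1),(-1,0)\}$, and this set is invariant under the exchange. So $(\cX,\cY)$ is a random walk with the same law as $(\cR,-\cL)$. Moreover,
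\begin{equation}\label{eq:invert}
\cR_n=\cY_n+\sum_{k=0}^{n-1}\1_{\cX_k>0}\,\Delta(\cX-\cY)_k,\qquad \cL=\cR-\cX-\cY .
\end{equation}
In the continuum put $Y=R-L-X$. By~\eqref{eq:tanaka} and L\'evy's characterization, $(X,Y)$ is a Brownian motion with the same law as $(R,-L)$, and
\begin{equation}\label{eq:invert-cont}
R_t=Y_t+\int_0^t\1_{X_r>0}\,d(X-Y)_r,\qquad L=R-X-Y .
\end{equation}

By Donsker's theorem the rescaled walk $(\cX,\cY)$ converges to $(X,Y)$, and $(Z^m,X^m)$ is tight. It remains to see that the rescaled sum in~\eqref{eq:invert} converges jointly, at finitely many times $t$, to the integral in~\eqref{eq:invert-cont}. Freeze the indicator at the start of each block of $\lfloor\eps m\rfloor$ steps. Since $X_{j\eps}\ne0$ for $j\ge1$, the frozen sum converges jointly to the corresponding Riemann sum. By orthogonality of martingale increments, the mean square error caused by freezing tends, as $m\to\infty$, to
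\[
\int_0^t\P\big[\1_{X_r>0}\ne\1_{X_{\eps\lfloor r/\eps\rfloor}>0}\big]\,dr .
\]
This is also the mean square error of the Riemann sum, and it tends to $0$ with $\eps$.
\end{proof}

The following standard observation will be used twice.

\begin{lem}\label{lem:upgrade}
Let $A_m,B_m,A,B$ be random variables on one probability space, with values in Polish spaces. Suppose that $A_m\to A$ in probability, that $(A_m,B_m)\to(A,B)$ in law, and that $B$ is almost surely a measurable function of $A$. Then $B_m\to B$ in probability.
\end{lem}

\begin{proof}
Write $B=f(A)$. The quadruples $(A,B,A_m,B_m)$ are tight. Any subsequential limit in law has the form $(A,B,A,B')$ with $(A,B')\eqD(A,B)$. Then $B'=f(A)=B$.
\end{proof}

For the rest of the paper we use Skorokhod's theorem to choose a copy of the map for each $m$, so that $Z^m\to Z$ almost surely. Let $\sigma^m(t)=m^{-1}\sigma(\lfloor mt\rfloor)$, computed in the $m$th copy.

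\begin{lem}\label{lem:order-conv}
For fixed $s\ne t$, we have $\1_{\sigma^m(s)<\sigma^m(t)}\to\1_{\psi(s)<\psi(t)}$ in probability.
\end{lem}

\begin{proof}
We may assume that $s<t$. Let $A_m$ and $B_m$ be the rescalings of $\cZ-\cZ_{\lfloor ms\rfloor}$ and $\cX^{\lfloor ms\rfloor}$, viewed from time $\lfloor ms\rfloor$ on. Let $A$ and $B$ be $Z-Z_s$ and $X^s$, viewed from time $s$ on. By stationarity and Propositions~\ref{prop:sde} and~\ref{prop:one-line}, Lemma~\ref{lem:upgrade} applies and gives $B_m\to B$ in probability. Since $X^s_t\ne0$, the claim follows from Lemma~\ref{lem:order} and~\eqref{eq:sign}.
\end{proof}

\section{Joint convergence of the two walks}\label{sec:final}

\subsection{Tightness of the permutation}

\begin{lem}\label{lem:tight}
For all $n\in\Z$ and $N>0$, we have $\P[|\sigma(n)|\ge N]\le C\sqrt{|n|/N}$. The same bound holds for $\sigma^{-1}$.
\end{lem}

\begin{proof}
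By the two symmetries of the map, it is enough to treat $\sigma$ and $n>0$. We may assume that $N\geq 3n$, since otherwise the bound is trivial. Among the indices $k$ for which $\sigma(k)$ lies strictly between $\sigma(0)$ and $\sigma(n)$, let $T$ count those with $k>n$, and let $T'$ count those with $k<0$. Then $|\sigma(n)|\le n+T+T'$. The half-turn and re-rooting show that $T'\eqD T$.

By Lemma~\ref{lem:order}, $T$ is the number of times $k>n$ at which exactly one of $\cX^0_k$ and $\cX^n_k$ is positive. At such a time the gap $|\cX^0_k-\cX^n_k|$ is nonzero, and it changes by $\Delta\cL_k+\Delta\cR_k$, which is uniform on $\{-1,0,1\}$ given the past. At all other times the gap does not change. So $T$ is stochastically dominated by the hitting time of $0$ for a walk with these steps started from $|\cX^0_n|$. By the reflection principle,
\[
\P[T\ge N/3]\le C\,\E|\cX^0_n|/\sqrt N\le C\sqrt{n/N}.\qedhere
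\]
\end{proof}

\subsection{Convergence of the permutation and of the dual walk}

\begin{prop}\label{prop:permuton}
In the coupling of Section~\ref{sec:order}, we have $\fp^m\to\fp$ in probability.
\end{prop}

\begin{proof}
Fix $t$. Since $\sigma$ is a permutation fixing $0$,
\begin{equation}\label{eq:rank}
\sigma^m(t)=\int_\R\Big(\1_{\sigma^m(0)<\sigma^m(u)}-\1_{\sigma^m(t)<\sigma^m(u)}\Big)\,du .
\end{equation}
The same identity holds for $\psi$, with an absolutely convergent integral, because $\psi$ preserves Lebesgue measure and fixes $0$. By Lemma~\ref{lem:order-conv} and bounded convergence, the integral over $[-K,K]$ converges in $L^1$ to its counterpart for $\psi$.

The integrand in~\eqref{eq:rank} vanishes unless $|\sigma^m(u)|\le|\sigma^m(t)|$. So on the event $\{|\sigma^m(t)|\le r\}$, the integral over $|u|>K$ is bounded in absolute value by
\[
m^{-1}\#\big\{j:\ |j|\le rm,\ |\sigma^{-1}(j)|\ge(K-1)m\big\}.
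\]
By Lemma~\ref{lem:tight}, this quantity has expectation at most $C(2r+1)\sqrt{r/(K-1)}$. By the same lemma, $\P[|\sigma^m(t)|>r]\to0$ as $r\to\infty$, uniformly in $m$. Letting $m$, then $K$, then $r$ tend to infinity shows that $\sigma^m(t)\to\psi(t)$ in probability.

Now let $f$ be continuous with compact support in $\R^2$. By bounded convergence,
\[
\int f\,d\fp^m=\int f\big(\lfloor mt\rfloor/m,\sigma^m(t)\big)\,dt\longrightarrow\int f(t,\psi(t))\,dt=\int f\,d\fp
\]
in $L^1$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In our coupling, $(\fp^m,Z^m)\to(\fp,Z)$ in probability. The mirror symmetry of the map and its continuum counterpart~\eqref{eq:cont-mirror} give
\[
(\fp^m,\dot Z^m)\ \eqD\ \big((\fp^m)^*,(Z^m)^*\big)\ \longrightarrow\ (\fp^*,Z^*)\ \eqD\ (\fp,\wt Z).
\]
By Proposition~\ref{prop:determine}, $Z^*$ is a function of $\fp^*$. So~\eqref{eq:cont-mirror} also shows that $\wt Z$ is a function of $\fp$. Lemma~\ref{lem:upgrade}, with $A_m=\fp^m$ and $B_m=\dot Z^m$, now gives $\dot Z^m\to\wt Z$ in probability. By Proposition~\ref{prop:three}, $\wt Z^m\to3\wt Z$ in probability. Thus
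\[
(Z^m,\wt Z^m,\dot Z^m,\fp^m)\to(Z,3\wt Z,\wt Z,\fp)
\]
in probability in the coupling, and hence in law.
\end{proof}

\end{document}
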